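\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\lam}{\lambda}
\newcommand{\FF}{\mathbf F}
\newcommand{\BB}{\check{\mathbb B}(\check\Lambda_0)}
\newcommand{\arr}[1]{\xrightarrow{\,#1\,}}
\newcommand{\rA}{\mathrm A}
\newcommand{\rR}{\mathrm R}
\DeclareMathOperator{\MM}{M}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Mullineux-fixed partitions and twisted affine crystals: a proof by column removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hu's theorem that the partitions fixed by the
Mullineux involution form the crystal of the basic representation of type
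$A_{2\ell}^{(2)}$ or $D_{\ell+1}^{(2)}$. By removing columns, we encode an
$e$-regular partition as a word in $e^2$ letters on which the involution
acts letter by letter. The fixed letters form a single cycle, and the words
in this cycle are the standard model of the twisted crystal. No
Lakshmibai--Seshadri paths, orbit Lie algebras or folding theorems are used,
and the bijection is given by an explicit recursion.
\end{abstract}

\section{Introduction}

Fix an integer $e\geq2$ and put $\ell=\lfloor e/2\rfloor$. The simple modules
of an Iwahori--Hecke algebra of type $A$ with parameter $q$ and quantum
characteristic $e$ are labelled by $e$-regular partitions. Twisting by the
automorphism $T_i\mapsto-qT_i^{-1}$ permutes them, and the resulting
permutation $\MM$ of the labels is the Mullineux involution. For symmetric
groups in odd characteristic, its fixed points label the simple modules that
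split over the alternating group. Hu \cite[Theorem 3.7]{Hu} identified the
fixed points with the crystal of the basic representation of type
$A_{2\ell}^{(2)}$ when $e$ is odd, and of type $D_{\ell+1}^{(2)}$ when $e$ is
even. His proof passes from partitions to the crystal of
$\widehat{\mathfrak{sl}}_e$, then to Littelmann's path model, and then applies
the theorem of Naito and Sagaki \cite{NS1,NS2} on paths fixed by a diagram
automorphism. Other folding results for highest weight crystals, such as
those in \cite{Lu,Sa}, use geometry and assume that no two adjacent nodes lie
in one orbit, which excludes odd $e$.

In this paper we prove Hu's theorem in full, for every $e\geq2$
(Theorem \ref{main}), by a direct calculation with the signature rule. Beyond
the basic properties of good nodes, we quote two results: Kleshchev's
description of $\MM$, and the textbook description of the twisted crystal by
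words in a cycle. Each describes one side of the bijection, and neither
relates the two sides. Hu uses the first as well, and uses the second, in the
form of Kang's Young walls, for his applications. The comparison of the two
sides takes three steps. We remove a column twice, once before and once after
applying $\MM$, to split off one letter (Lemma \ref{column}). We iterate, to
get a word (Lemma \ref{word}). Finally we list the fixed letters
(Lemma \ref{letters}). The argument is specific to the basic representation,
and does not reprove the general theorem of Naito and Sagaki.

The ingredients have the following precedents. Reading a partition through
its column lengths modulo $e$ goes back to Misra and Miwa \cite{MM}, and the
interplay of column removal with $\MM$ underlies Xu's algorithm; see
\cite{Xu,BKu,Ja}. Bessenrodt and Olsson \cite{BO} encode a partition by a
sequence of pairs of residues from which both $\MM$ and the good nodes can be
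read. They obtain it by removing $e$-rims, and our words are a close relative
of it. Our alphabet is the adjoint crystal of \cite{BFKL}. That its fixed
letters form a twisted perfect crystal, and that folding respects tensor
products, are special cases of results of Okado, Schilling and Shimozono
\cite{OSS} and of Naito and Sagaki \cite{NS3}; these are the closest earlier
works in method. We use none of these folding results, since the case we need
can be checked in a few lines. Our contribution is to combine these ideas
into an elementary proof of Hu's theorem.

\section{Preliminaries}

This section fixes the conventions for crystals and states the two results
that we quote.

By a \emph{crystal} we mean a directed graph with coloured arrows in which,
for each colour $i$, the $i$-arrows form disjoint finite paths, called
\emph{$i$-strings}. Isomorphisms preserve colours. We write $F_ix$ for the
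target of the $i$-arrow leaving $x$; if there is none, $F_ix=0$, and
$F_i0=0$. The \emph{$i$-signature} of $x$ is the string
$\rR^{\varepsilon}\rA^{\varphi}$, where $\varepsilon$ and $\varphi$ count the
$i$-arrows before and after $x$ on its $i$-string.

Tensor products are given by the \emph{signature rule}. Concatenate the
$i$-signatures of the factors of $x_1\otimes\cdots\otimes x_n$, and delete
adjacent pairs $\rA\rR$ for as long as possible. What survives is the
$i$-signature of the product. The operator $F_i$ acts on the factor that owns
the leftmost surviving $\rA$, and gives $0$ if no $\rA$ survives. The order of
the deletions does not matter, and the product is associative.

Let $\K$ be the set of \emph{$e$-regular} partitions, those in which no
nonzero part occurs $e$ or more times. The node in row $a$ and column $b$ has
residue $b-a\in\Z/e\Z$. Given $\lam\in\K$ and $i\in\Z/e\Z$, read the addable
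and removable nodes of residue $i$ from top to bottom, write $\rA$ or $\rR$
accordingly, and delete pairs $\rA\rR$ as above. Define $F_i\lam$ by adding
the node of the leftmost surviving $\rA$, and put $F_i\lam=0$ if there is
none. It is standard \cite{MM,Kl,LLT} that this makes $\K$ a crystal, that the
surviving string is the $i$-signature of $\lam$, and that every vertex can be
reached from $\emptyset$. The arrows are the additions of good nodes, so this
crystal is \emph{Kleshchev's $e$-good lattice}.

\begin{thm}[{\cite{Kl,Br}; see \cite[\S7]{LLT}}]\label{klesh}
The involution $\MM$ of $\K$ preserves the size of a partition, and
$\lam\arr{i}\mu$ if and only if $\MM(\lam)\arr{-i}\MM(\mu)$.
\end{thm}

\begin{dfn}\label{words}
Let $X$ be a crystal with a chosen vertex $o$ whose $0$-signature is
$\rR\rA$ and whose other signatures are empty. A \emph{word} in $X$ is a
sequence $\cdots d_3d_2d_1$ of vertices, called letters, with $d_k=o$ for all
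large $k$. A \emph{truncation} of it is a tensor
$d_N\otimes\cdots\otimes d_1$ such that $d_k=o$ for all $k\geq N$. We make the
set $W(X)$ of words into a coloured graph by letting $F_i$ act on a
truncation.
\end{dfn}

The choice of truncation is immaterial, because the $\rA$ of an additional
letter $o$ cancels against the $\rR$ of $d_N=o$.

Let $\check{\mathfrak g}$ be the affine Lie algebra of type $A_{2\ell}^{(2)}$
if $e=2\ell+1$, and of type $D_{\ell+1}^{(2)}$ if $e=2\ell$, where
$D_2^{(2)}$ means $A_1^{(1)}$. Its nodes are numbered $0,\dots,\ell$ as in
\cite{Kac} and \cite{Hu}. Let $\BB$ be the crystal of its basic
representation, with highest weight vertex $v_{\check\Lambda_0}$. Let $C$ be
the directed cycle whose successive arrows, starting from a vertex $o$, have
the colours
$$
\begin{array}{ll}
0,1,\dots,\ell-1,\ell,\ell-1,\dots,1,0&\quad\text{if }e=2\ell+1,\\[2pt]
0,1,\dots,\ell-1,\ell,\ell,\ell-1,\dots,1,0&\quad\text{if }e=2\ell.
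\end{array}
$$
On $\BB$, $C$ and $W(C)$ we write $\tilde f_r$ in place of $F_r$. The cycle
$C$ is a perfect crystal of level one for $\check{\mathfrak g}$, and the path
realization of Kang, Kashiwara, Misra, Miwa, Nakashima and Nakayashiki reads
as follows.

\begin{thm}[{\cite{KMN1,KMN2}}]\label{kyoto}
There is an isomorphism of coloured graphs $\kappa:\BB\to W(C)$ with
$\kappa(v_{\check\Lambda_0})=\cdots ooo$.
\end{thm}

See \cite[Chapter 10]{HK} for a textbook account, and
\cite[\S2 and Theorem 3.5]{BFKL} for a uniform statement that includes
$\ell=1$.

\section{The fixed letters}

In this section we turn $e$-regular partitions into words, determine the
letters fixed by the involution, and deduce the main result,
Theorem \ref{main}. Colours and coordinates of letters are read modulo $e$.

Let $U$ and $V$ be the crystals on the set $\Z/e\Z$ with arrows
$$
a\arr{a}a+1\quad\text{in }U,\qquad\qquad b\arr{-b}b+1\quad\text{in }V.
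$$
Our alphabet is $D=U\otimes V$, and we write $[a,b]$ for $a\otimes b$. By the
signature rule, the $i$-strings of $D$ that contain an arrow are
\begin{align}
&[i,-i]\to[i+1,-i]\to[i+1,1-i],\label{s1}\\
&[i,b]\to[i+1,b]&&(b\neq-i,\,1-i),\label{s2}\\
&[a,-i]\to[a,1-i]&&(a\neq i,\,i+1).\label{s3}
\end{align}
Put $y_i=[i+1,-i]$. These are the letters whose coordinates have sum $1$. In
the list above, such a letter occurs only as the middle vertex of \eqref{s1}.
In particular, we may take $o=y_0$ in Definition \ref{words}.

For a partition $\lam$, let $t(\lam)$ be its number of rows, and let
$\bar\lam$ be the partition obtained by deleting its first column.

\begin{lem}\label{column}
There is an isomorphism of crystals $\Phi:\K\to\K\otimes D$ given by
$$
\Phi(\lam)=\MM(\bar\nu)\otimes[\,t(\nu)+1,\ t(\lam)\,],
\qquad\text{where }\nu=\MM(\bar\lam).
$$
\end{lem}

\begin{proof}
Let $\K'$ be $\K$ with every colour increased by $1$. We first show that
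\begin{equation}\label{first}
\K\longrightarrow\K'\otimes V,\qquad\lam\longmapsto\bar\lam\otimes t(\lam),
\end{equation}
is an isomorphism. It is bijective, because $\lam$ is $e$-regular exactly
when $\bar\lam$ is $e$-regular and $0\leq t(\lam)-t(\bar\lam)<e$.

Put $t=t(\lam)$. From top to bottom, the addable and removable nodes of
$\lam$ are those of $\bar\lam$, moved one column to the right, followed by the
removable node $(t,1)$ of residue $1-t$ and the addable node $(t+1,1)$ of
residue $-t$. The move increases residues by $1$, and the last two nodes give
the signatures of $t$ in $V$. This description fails only when
$t(\bar\lam)=t$, in which case $(t+1,2)$ is not addable and $(t,1)$ is not
removable. These two nodes both have residue $1-t$ and form an adjacent pair
$\rA\rR$, which is deleted anyway. So $F_i$ selects the same $\rA$ on both
sides, and \eqref{first} is an isomorphism.

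Now replace every colour $i$ by $1-i$ on both sides of \eqref{first}. By
Theorem \ref{klesh}, $\MM$ identifies the recoloured $\K$ with $\K'$, and the
recoloured $\K'$ with $\K$. The map $b\mapsto b+1$ identifies the recoloured
$V$ with $U$. We obtain an isomorphism
$$
\K'\longrightarrow\K\otimes U,\qquad
\mu\longmapsto\MM\bigl(\overline{\MM(\mu)}\bigr)\otimes\bigl(t(\MM(\mu))+1\bigr).
$$
Applying it to the first factor in \eqref{first} gives $\Phi$.
\end{proof}

Note that $\Phi(\emptyset)=\emptyset\otimes o$, and that the first factor of
$\Phi(\lam)$ is smaller than $\lam$ if $\lam\neq\emptyset$. Applying $\Phi$
repeatedly to the first factor therefore gives
$\emptyset\otimes d_N\otimes\cdots\otimes d_1$ for all large $N$, and defines
a word
$$
w(\lam)=\cdots d_3d_2d_1\in W(D).
$$
Define an involution $\sigma$ of $D$ by
$$
\sigma y_i=y_{-i},\qquad\qquad\sigma[a,b]=[b,a]\quad\text{if }a+b\neq1.
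$$
It fixes $o$, so it acts on $W(D)$ letter by letter.

\begin{lem}\label{word}
The map $w:\K\to W(D)$ is an isomorphism of coloured graphs, and
$w(\MM(\lam))=\sigma w(\lam)$ for all $\lam\in\K$.
\end{lem}

\begin{proof}
The map $w$ is bijective because $\Phi$ is. The only nonempty signature of
$\emptyset$ is its $0$-signature $\rA$, and this cancels against the $\rR$ of
$d_N=o$ when $N$ is large. So $F_i$ acts on
$\emptyset\otimes d_N\otimes\cdots\otimes d_1$ as it does on the truncation
$d_N\otimes\cdots\otimes d_1$. Hence $w$ commutes with every $F_i$.

The map $\sigma$ sends the strings \eqref{s1}, \eqref{s2}, \eqref{s3} of
colour $i$ to the strings \eqref{s1}, \eqref{s3}, \eqref{s2} of colour $-i$,
respectively. Thus $\sigma F_i=F_{-i}\sigma$ on $D$, and hence on $W(D)$. Now
$\MM$ and $w^{-1}\sigma w$ both fix $\emptyset$ and both negate colours. Since
every vertex of $\K$ can be reached from $\emptyset$, they are equal.
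\end{proof}

The letters fixed by $\sigma$ are the $x_a=[a,a]$ with $2a\neq1$ and the
$y_i$ with $2i=0$. We identify them with the vertices of the cycle $C$, as
follows:
\begin{gather*}
y_0\arr{0}x_1\arr{1}\cdots\arr{\ell-1}x_\ell\arr{\ell}x_{\ell+2}
\arr{\ell-1}\cdots\arr{1}x_e\arr{0}y_0\qquad(e=2\ell+1),\\
y_0\arr{0}x_1\arr{1}\cdots\arr{\ell-1}x_\ell\arr{\ell}y_\ell\arr{\ell}x_{\ell+1}
\arr{\ell-1}\cdots\arr{1}x_e\arr{0}y_0\qquad(e=2\ell).
\end{gather*}
For $0\leq r\leq\ell$, define the folded operator
$$
\FF_r=\begin{cases}
F_r&\text{if $r=0$, or if $e=2\ell$ and $r=\ell$,}\\
F_{-r}F_r&\text{if }0<r<\ell,\\
F_{-\ell}F_\ell F_\ell F_{-\ell}&\text{if $e=2\ell+1$ and $r=\ell$.}
\end{cases}
$$
The first case is the case $2r=0$ in $\Z/e\Z$.

\begin{lem}\label{letters}
Let $d\in C$ and $0\leq r\leq\ell$. Then

1) the $r$-signature of $d$ in $C$ equals both its $r$-signature and its
$(-r)$-signature in $D$, and has length at most one if $2r\neq0$;

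2) if $d\arr{r}d'$ in $C$, then $\FF_rd=d'$ in $D$.
\end{lem}

\begin{proof}
The two signatures in $D$ agree because $\sigma d=d$. If $2r=0$, the string
\eqref{s1} of colour $r$ is $x_r\to y_r\to x_{r+1}$, exactly as in $C$, and
the strings \eqref{s2} and \eqref{s3} contain no fixed letter. This proves
both claims in that case.

Let $2r\neq0$. In $D$, a fixed letter $y_i$ has empty $r$-signature. A fixed
letter $x_a$ has $r$-signature $\rA$ if $a=\pm r$, has $r$-signature $\rR$ if
$a=1\pm r$, and has empty $r$-signature otherwise; the first two cases cannot
overlap, since $2a\neq1$. The $r$-arrows of $C$ are $x_r\to x_{1+r}$ and
$x_{-r}\to x_{1-r}$ if $r<\ell$. If $r=\ell$, then $e$ is odd, the letter
$x_{-\ell}=x_{1+\ell}$ is not fixed, and the only $r$-arrow is
$x_\ell\to x_{1-\ell}=x_{\ell+2}$. This proves 1). For 2), we read from
\eqref{s1}--\eqref{s3} that
$$
x_r\arr{r}[r+1,r]\arr{-r}x_{1+r},\qquad
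x_{-r}\arr{r}[-r,1-r]\arr{-r}x_{1-r}
$$
when $0<r<\ell$, and that
$$
x_\ell\arr{-\ell}[\ell,\ell+1]\arr{\ell}[\ell+1,\ell+1]
\arr{\ell}[\ell+1,\ell+2]\arr{-\ell}x_{\ell+2}
$$
when $e=2\ell+1$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.7]{Hu}}]\label{main}
The map $\eta=w^{-1}\kappa$ is a bijection from $\BB$ onto
$\{\lam\in\K\mid\MM(\lam)=\lam\}$. It satisfies
$\eta(v_{\check\Lambda_0})=\emptyset$ and, with the convention $\eta(0)=0$,
$$
\eta(\tilde f_rb)=\FF_r\,\eta(b)\qquad(b\in\BB,\ 0\leq r\leq\ell).
$$
In particular, take any path from $v_{\check\Lambda_0}$ to $b$, and replace
each colour $r$ in it by the sequence
$$
\begin{cases}
r&\text{if $r=0$, or if $e=2\ell$ and $r=\ell$,}\\
r,\ e-r&\text{if }0<r<\ell,\\
\ell+1,\ \ell,\ \ell,\ \ell+1&\text{if $e=2\ell+1$ and $r=\ell$.}
\end{cases}
$$
The result is the sequence of residues of a path in Kleshchev's $e$-good
lattice from $\emptyset$ to the Mullineux-fixed partition $\eta(b)$.
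\end{thm}

\begin{proof}
By Lemma \ref{word}, $\lam$ is fixed by $\MM$ if and only if every letter of
$w(\lam)$ is fixed by $\sigma$, that is, if and only if $w(\lam)\in W(C)$. By
Theorem \ref{kyoto}, $\eta$ is therefore a bijection onto the fixed
partitions, and it sends $v_{\check\Lambda_0}$ to $\emptyset$. It remains to
show that $\tilde f_r$ and $\FF_r$ agree on $W(C)\subseteq W(D)$.

Let $p$ be a truncation of a word in $C$. By part 1) of Lemma \ref{letters},
the signature rules for $\tilde f_r$, $F_r$ and $F_{-r}$ are applied to the
same string. If no $\rA$ survives, then $\tilde f_rp=0=\FF_rp$. Otherwise all
three operators select the same letter $d$. Write $p=u\otimes d\otimes v$,
where $u$ and $v$ may be empty products. By part 2) of the lemma,
$$
\tilde f_rp=u\otimes\FF_rd\otimes v.
$$
If $2r=0$, then $\FF_r=F_r$ and we are done.

Let $2r\neq0$ and $i=\pm r$. The $i$-signature of $d$ is a single $\rA$. This
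$\rA$ survives, so the $i$-signature of $v$ contains no $\rR$. It is the
leftmost survivor, so the $i$-signature of $u$ contains no $\rA$.
Consequently, for \emph{every} $z\in D$ with $F_iz\neq0$,
$$
F_i(u\otimes z\otimes v)=u\otimes F_iz\otimes v.
$$
Apply this to the two or four factors of $\FF_r$ in turn. The leading letter
$o$ of $p$ has empty $i$-signature and is never changed, so the same
truncation serves throughout. We get
$\FF_rp=u\otimes\FF_rd\otimes v=\tilde f_rp$.
\end{proof}

\begin{exa}
Let $e=3$, so that $C$ is $o\arr{0}x_1\arr{1}x_0\arr{0}o$. For $\lam=(4,1,1)$
we have $\bar\lam=(3)$ and $\nu=\MM((3))=(2,1)$. Thus
$\Phi(\lam)=(1)\otimes x_0$, and $\Phi((1))=\emptyset\otimes x_1$. Hence
$$
w(\lam)=\cdots o\,o\,x_1x_0=\tilde f_0\tilde f_1\tilde f_0(\cdots ooo),
$$
and $\lam$ is Mullineux-fixed. The path given by Theorem \ref{main} is
$$
\emptyset\arr{0}(1)\arr{2}(1,1)\arr{1}(2,1)\arr{1}(2,1,1)
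\arr{2}(3,1,1)\arr{0}(4,1,1).
$$
\end{exa}

\begin{rem}
Hu derives his character identities \cite[Theorems 3.13 and 3.20]{Hu} and his
bijections with strict partitions \cite[Theorems 3.15 and 3.24]{Hu} from
Theorem \ref{main}, using Kac's product formulas and Kang's Young walls
\cite{Ka}. Those derivations apply unchanged, and the bijections can now be
written without choosing a path. Let $c_m$ be the vertex of $C$ that lies $m$
steps after $o$. Let $(m_1,m_2,\dots)$ be a restricted $e$-strict partition if
$e$ is odd, or a double restricted $(\ell+1)$-strict partition if $e$ is even,
as defined in \cite{Hu}. Kang's identification of walls with words sends it to
$\cdots c_{m_2}c_{m_1}$. The corresponding Mullineux-fixed partition is
therefore $w^{-1}(\cdots c_{m_2}c_{m_1})$. In the example above, $(2,1)$
corresponds to $(4,1,1)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BFKL} G. Benkart, I. Frenkel, S.-J. Kang and H. Lee, Level 1 perfect
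crystals and path realizations of basic representations at $q=0$, Int. Math.
Res. Not. (2006); arXiv:math/0507114.

\bibitem{BO} C. Bessenrodt and J. B. Olsson, On residue symbols and the
Mullineux conjecture, J. Algebraic Combin. 7 (1998), 227--251.

\bibitem{Br} J. Brundan, Modular branching rules and the Mullineux map for
Hecke algebras of type $A$, Proc. London Math. Soc. 77 (1998), 551--581.

\bibitem{BKu} J. Brundan and J. Kujawa, A new proof of the Mullineux
conjecture, J. Algebraic Combin. 18 (2003), 13--39.

\bibitem{HK} J. Hong and S.-J. Kang, Introduction to Quantum Groups and
Crystal Bases, Grad. Stud. Math. 42, Amer. Math. Soc., 2002.

\bibitem{Hu} J. Hu, Mullineux involution and twisted affine Lie algebras,
arXiv:math/0512111.

\bibitem{Ja} N. Jacon, Mullineux involution and crystal isomorphisms,
arXiv:2107.02641.

\bibitem{Kac} V. G. Kac, Infinite Dimensional Lie Algebras, 3rd ed., Cambridge
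Univ. Press, 1990.

\bibitem{Ka} S.-J. Kang, Crystal bases for quantum affine algebras and
combinatorics of Young walls, Proc. London Math. Soc. 86 (2003), 29--69.

\bibitem{KMN1} S.-J. Kang, M. Kashiwara, K. C. Misra, T. Miwa, T. Nakashima
and A. Nakayashiki, Affine crystals and vertex models, Internat. J. Modern
Phys. A 7, Suppl. 1A (1992), 449--484.

\bibitem{KMN2} S.-J. Kang, M. Kashiwara, K. C. Misra, T. Miwa, T. Nakashima
and A. Nakayashiki, Perfect crystals of quantum affine Lie algebras, Duke
Math. J. 68 (1992), 499--607.

\bibitem{Kl} A. Kleshchev, Branching rules for modular representations of
symmetric groups III: some corollaries and a problem of Mullineux, J. London
Math. Soc. 54 (1996), 25--38.

\bibitem{LLT} A. Lascoux, B. Leclerc and J.-Y. Thibon, Hecke algebras at roots
of unity and crystal bases of quantum affine algebras, Comm. Math. Phys. 181
(1996), 205--263.

\bibitem{Lu} G. Lusztig, Introduction to Quantum Groups, Birkh\"auser, 1993.

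\bibitem{MM} K. C. Misra and T. Miwa, Crystal base for the basic
representation of $U_q(\widehat{\mathfrak{sl}}(n))$, Comm. Math. Phys. 134
(1990), 79--88.

\bibitem{NS1} S. Naito and D. Sagaki, Lakshmibai--Seshadri paths fixed by a
diagram automorphism, J. Algebra 245 (2001), 395--412.

\bibitem{NS2} S. Naito and D. Sagaki, Standard paths and standard monomials
fixed by a diagram automorphism, J. Algebra 251 (2002), 461--474.

\bibitem{NS3} S. Naito and D. Sagaki, Construction of perfect crystals
conjecturally corresponding to Kirillov--Reshetikhin modules over twisted
quantum affine algebras, arXiv:math/0503287.

\bibitem{OSS} M. Okado, A. Schilling and M. Shimozono, Virtual crystals and
fermionic formulas of type $D_{n+1}^{(2)}$, $A_{2n}^{(2)}$, and $C_n^{(1)}$,
Represent. Theory 7 (2003), 101--163.

\bibitem{Sa} A. Savage, A geometric construction of crystal graphs using
quiver varieties: extension to the non-simply laced case, arXiv:math/0406073.

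\bibitem{Xu} M. Xu, On Mullineux' conjecture in the representation theory of
symmetric groups, Comm. Algebra 25 (1997), 1797--1803.

\end{thebibliography}

\end{document}
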